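\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\tleq}{\trianglelefteq}

\title{\textbf{On the posets with the most natural labellings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A natural labelling, or linear extension, of an $n$-element poset is an order-preserving
bijection from it to $[n]$. In 1992, Fishburn and Trotter asked which posets have the most
linear extensions, given their numbers of elements and of comparable pairs.
We prove an explicit upper bound that is always within a factor of $\sqrt n$ of the maximum.
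For about $n\log n$ values of the number of pairs, spread over its whole range, we show that
the bound is exact and identify all the extremal posets.
We also determine the exponential growth rates of both the greatest and the least number of
linear extensions when the proportion of comparable pairs is fixed, closing the gaps in bounds
of McDiarmid, Penman and Iliopoulos.
\end{abstract}

\section{Introduction}

A \emph{linear extension} of a finite poset $(P,\prec)$ is a listing of its elements in which
$x$ precedes $y$ whenever $x\prec y$. Numbering the elements in the order listed makes $P$
\emph{naturally labelled}, so the number $e(P)$ of linear extensions is also the number of
natural labellings. We write $M(n,m)$ for the greatest value of $e(P)$ among posets with $n$
elements and $m$ incomparable pairs, or equivalently with $k=\binom n2-m$ comparable pairs.

The problem of finding $M(n,m)$, and the posets attaining it, was posed by Fishburn and
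Trotter~\cite{FT}. They proved that every extremal poset is a semiorder, solved the problem for
$k\leqs n$, and obtained partial results for $k=n+1$ and a few other cases.
McDiarmid, Penman and Iliopoulos~\cite{MPI} later considered posets in which a fixed proportion
of the pairs are comparable. They showed that the greatest number of linear extensions is then
$n!\,2^{-\Theta(n)}$ and the least is $2^{\Theta(n)}$, with upper and lower bounds that differ
by exponential factors. To our knowledge, neither growth rate has previously been determined.
For other inequalities concerning $e(P)$, see the survey of Chan and Pak~\cite{CP}.

Our argument resembles a device used by Bevan, Cheon and Kitaev~\cite{BCK} to relate naturally
labelled posets to permutations avoiding 12--34. When the downsets of a poset are nested,
its elements can be written out as a word that follows the chain of downsets, and the poset can
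then be rebuilt one letter at a time. We work with semiorders, whose upsets are nested too,
and count linear extensions as the poset is rebuilt. The gain comes from the order of
rebuilding: we cut the word into segments of equal length, and restore the segments from right
to left but the letters within each segment from left to right.

Section~\ref{sectSemi} carries this out. Section~\ref{sectMax} contains our main result.
Call a partition $\lambda$ of $n$ \emph{tapered} if, apart from one smallest part, its parts
differ by at most one. We prove that
\[
M(n,m)\;=\;\prod_i\lambda_i! \qquad\text{when}\qquad m\;=\;\sum_i\binom{\lambda_i}2
\text{~~and $\lambda$ is tapered,}
\]
and that the only extremal posets consist of antichains of sizes $\lambda_i$ stacked on top of
each other. Between consecutive values of $m$ of this form, linear interpolation of $1/M$
gives an upper bound on $M$ that is too large by a factor of at most $\sqrt n$.
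These results hold for every $n$.

In Section~\ref{sectGrowth} we determine both of the growth rates left open in~\cite{MPI},
and give a sharp lower bound on $e(P)$ for posets of dimension two.
Section~\ref{sectDiscussion} compares our results with some others in extremal combinatorics
and lists what remains open.

For $x\in P$, let $D(x)=\{t:t\prec x\}$ and $U(x)=\{t:x\prec t\}$ be its strict downset and
upset. The \emph{span} $d(x)$ of $x$ is one more than the number of elements incomparable
with~$x$. We write $P-x$ for the poset obtained by deleting $x$, and give the empty poset one
linear extension. The effect of restoring a single element is bounded by its span.

\begin{prop}\label{propInsert}
For each $x\in P$ we have $e(P)\leqs d(x)\,e(P-x)$. If equality holds, then every element
incomparable with $x$ lies above all of $D(x)$ and below all of $U(x)$.
\end{prop}
\begin{proof}
In a linear extension of $P-x$, all of $D(x)$ precedes all of $U(x)$, and $x$ may be inserted
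anywhere after the former and before the latter. The elements in between are incomparable
with~$x$, so there are at most $d(x)$ choices. Equality requires every element incomparable
with $x$ to come after $D(x)$ and before $U(x)$ in every linear extension of $P-x$, and two
elements that always appear in the same order are comparable.
\end{proof}

\section{Semiorders}\label{sectSemi}

Write $x\tleq y$ if $D(x)\subseteq D(y)$ and $U(x)\supseteq U(y)$. This relation is transitive,
and holds whenever $x\prec y$. A poset is a \emph{semiorder} if any two of its elements are
related by~$\tleq$. These are the posets with no induced $\mathbf2+\mathbf2$ or
$\mathbf3+\mathbf1$, but we do not need that description.

In this section, we first recall why only semiorders need to be considered, and then bound the
number of linear extensions of a semiorder in terms of its greatest span.

The reduction is due to Fishburn and Trotter~\cite{FT}. We include a proof for completeness.

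\begin{prop}[{\cite{FT}}]\label{propFT}
Every poset attaining $M(n,m)$ is a semiorder.
\end{prop}
\begin{proof}
Suppose that neither $x\tleq y$ nor $y\tleq x$ in $P$. Then $x$ and $y$ are incomparable.
Let $Q=P-x-y$, and form $P'$ by adding to $Q$ two incomparable elements $x'$ and $y'$ with
\begin{align*}
D(x')&=D(x)\cap D(y), & U(x')&=U(x)\cup U(y),\\
D(y')&=D(x)\cup D(y), & U(y')&=U(x)\cap U(y).
\end{align*}
These are downsets and upsets of $Q$. All of $D(x')$ lies below all of $U(x')$, and similarly
for~$y'$. Also, $U(x)\cup U(y)$ is disjoint from $D(x)\cup D(y)$, so transitivity forces no
relation between $x'$ and~$y'$. Thus $P'$ is a poset, and it has as many comparable pairs
as~$P$. We show that $e(P')>e(P)$.

Fix a linear extension $L$ of $Q$, and number the gaps in $L$ from left to right. The gaps into
which $x$ and $y$ can be inserted form nonempty intervals $I=[a_x,b_x]$ and $J=[a_y,b_y]$, and
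$L$ gives rise to $|I||J|+|I\cap J|$ linear extensions of~$P$.
The corresponding intervals $I'$ and $J'$ for $x'$ and $y'$ contain
\[
I_0=\big[\min(a_x,a_y),\,\min(b_x,b_y)\big]
\qquad\text{and}\qquad
J_0=\big[\max(a_x,a_y),\,\max(b_x,b_y)\big],
\]
respectively. We have $I_0\cap J_0=I\cap J$. If $a_x<a_y$ and $b_y<b_x$, then
\[
|I_0||J_0|-|I||J|\;=\;(a_y-a_x)(b_x-b_y)\;>\;0,
\]
and the same holds with $x$ and $y$ exchanged. In all other cases $\{I_0,J_0\}=\{I,J\}$.
So $L$ contributes at least as much to $e(P')$ as to $e(P)$.

It remains to find an $L$ that contributes more. If neither of $D(x)$ and $D(y)$ contains the
other, list $D(x)\cap D(y)$ first; then $I'$ strictly contains~$I_0$. The case in which neither
of $U(x)$ and $U(y)$ contains the other is dual. Otherwise, after exchanging $x$ and $y$ if
necessary, $D(x)\subsetneq D(y)$ and $U(x)\subsetneq U(y)$. Listing $D(x)$ first and $U(x)$
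last then gives $a_x<a_y$ and $b_y<b_x$.
\end{proof}

We now use the nesting of downsets and upsets. Given positive integers $n$ and $y$, write
$n=ay+z$ with $0\leqs z<y$, and let
\[
G(n,y)\;=\;(y!)^a\,z! .
\]

\begin{prop}\label{propSpan}
If $P$ is an $n$-element semiorder in which every span is at most $y$, then
$e(P)\leqs G(n,y)$.
\end{prop}
\begin{proof}
If $n\leqs y$, then $G(n,y)=n!$, so suppose that $n>y$. Label the elements so that
$1\tleq2\tleq\ldots\tleq n$. If $j\prec i$ and $j'<j$, then $i\in U(j)\subseteq U(j')$.
So $D(i)$ is an initial segment of $[n]$, and similarly $U(i)$ is a final segment.
Hence, with $c_i=|D(i)|$, the elements equal to or incomparable with $i$ are
\begin{equation}\label{eqWindow}
c_i+1,\;c_i+2,\;\ldots,\;c_i+d(i).
\end{equation}

For $0\leqs i\leqs y$, let $P_i$ be the subposet on $\{1,\ldots,i\}\cup\{y+1,\ldots,n\}$.
Suppose $1\leqs i\leqs y$. Of the elements in~\eqref{eqWindow}, exactly $i-c_i$ are at
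most~$i$. No more than $c_i$ of them exceed $y$, because $d(i)\leqs y$.
So the span of $i$ in $P_i$ is at most $i$, and Proposition~\ref{propInsert} gives
$e(P_i)\leqs i\,e(P_{i-1})$. Therefore
\[
e(P)\;=\;e(P_y)\;\leqs\;y!\,e(P_0).
\]
Since $P_0$ is a semiorder with $n-y$ elements and spans at most $y$, the result follows by
induction.
\end{proof}

\section{Posets with the most linear extensions}\label{sectMax}

A \emph{weak order} is a poset made up of a sequence of antichains, its \emph{levels}, with
each level lying entirely below the next. If the sizes of the levels are the parts of a
partition $\lambda$, then the numbers of incomparable pairs and of linear extensions are,
respectively,
\[
m(\lambda)\;=\;\sum_i\binom{\lambda_i}2
\qquad\text{and}\qquad
\lambda!\;=\;\prod_i\lambda_i! .
\]

In this section, we arrange the tapered partitions of $n$ in a sequence, and use it to define a
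function $F_n$. We then prove that $F_n$ is an upper bound for $M$, and measure how close it is.

\subsection{Tapered partitions}

A partition is \emph{balanced} if its parts differ by at most one. So a partition is tapered if
removing a smallest part leaves a balanced, possibly empty, partition.

Suppose $\lambda_1\geqs\ldots\geqs\lambda_r\geqs\lambda_{r+1}$ is a tapered partition of $n$,
with $r\geqs1$. Let $b=\lambda_{r+1}$ and $u=\lambda_r+1$, so that $b<u$.
The \emph{successor} $\lambda^+$ is obtained by increasing $\lambda_r$ to $u$ and decreasing
$\lambda_{r+1}$ to $b-1$, discarding it if it becomes zero. We call $\lambda\to\lambda^+$ a
\emph{step of type} $(u,b)$. The partition $\lambda^+$ is tapered, its largest part is $u$, and
\[
m(\lambda^+)\;=\;m(\lambda)+u-b, \qquad\qquad \lambda^+!\;=\;\lambda!\cdot\frac ub .
\]

A tapered partition with $r+1$ parts is determined by its smallest part, which may be anything
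from $\lfloor n/(r+1)\rfloor$, in the balanced case, down to~$1$. A step with $b=1$ leads to the
balanced partition with $r$ parts. So, starting from $(1,\ldots,1)$ and taking successors, we
meet every tapered partition of $n$ exactly once and finish at $(n)$. Their number is
$1+\sum_{s=2}^n\lfloor n/s\rfloor\sim n\log n$. Table~\ref{tabSeven} shows the sequence
for $n=7$.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|cccccccccc|}
\hline
$\lambda$ & $1^7$ & $21^5$ & $2^21^3$ & $2^31$ & $322$ & $331$ & $43$ & $52$ & $61$ & $7$\\\hline
$m(\lambda)$ & 0&1&2&3&5&6&9&11&15&21\\
$\lambda!$ & 1&2&4&8&24&36&144&240&720&5040\\
$(u,b)$ & $(2,1)$&$(2,1)$&$(2,1)$&$(3,1)$&$(3,2)$&$(4,1)$&$(5,3)$&$(6,2)$&$(7,1)$&\\
\hline
\end{tabular}
\caption{The tapered partitions of 7, with the type of the step leaving each}\label{tabSeven}
\end{table}

We define $F_n(m)$ for $0\leqs m\leqs\binom n2$ as follows. Let $F_n(0)=1$, and for each step
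$\lambda\to\lambda^+$, of type $(u,b)$, let
\begin{equation}\label{eqF}
F_n\big(m(\lambda)+t\big)\;=\;\lambda!\cdot\frac u{u-t}
\qquad\text{for } 0\leqs t\leqs u-b .
\end{equation}
Thus $F_n(m(\lambda))=\lambda!$ for every tapered $\lambda$, and $1/F_n$ is linear along each
step. We need just two further properties of this function.

\begin{prop}\label{propF}
Suppose $\lambda\to\lambda^+$ is a step of type $(u,b)$ between partitions of $n$, and that
$m=m(\lambda)+t$, where $1\leqs t\leqs u-b$.
\begin{enumerate}
\item[\textup{(a)}] We have $G(n,u-1)<F_n(m)$.
\item[\textup{(b)}] If $u\leqs d\leqs m+1$, then $d\cdot F_{n-1}(m-d+1)\leqs F_n(m)$, and the
inequality is strict if $d>u$.
\end{enumerate}
\end{prop}
\begin{proof}
Every part of $\lambda$ except the last is at least $u-1$. So $\lambda$ majorises the partition
$(u-1,\ldots,u-1,z)$ of $n$ that defines $G(n,u-1)$. Since $\log j!$ is convex in $j$, we have
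$G(n,u-1)\leqs\lambda!<F_n(m)$, which is~(a).

For (b), let $\gamma$ be obtained from $\lambda$ by decreasing its last part from $b$ to $b-1$.
This is a tapered partition of $n-1$, with
\[
m(\gamma)\;=\;m(\lambda^+)-u+1 \qquad\text{and}\qquad \gamma!\;=\;\lambda^+!/u .
\]
We claim that
\begin{equation}\label{eqBack}
F_{n-1}\big(m(\gamma)-j\big)\;\leqs\;\gamma!\cdot\frac b{b+j}
\qquad\text{for } 0\leqs j\leqs m(\gamma).
\end{equation}

To see this, define $w_j$, for $1\leqs j\leqs m(\gamma)$, by
\[
\frac{F_{n-1}(m(\gamma)-j)}{F_{n-1}(m(\gamma)-j+1)}\;=\;\frac{w_j}{w_j+1}.
\]
By~\eqref{eqF}, as we pass backwards through a step of type $(u',b')$, the numbers $w_j$ take
the values $b',b'+1,\ldots,u'-1$ in turn. Observe that if such a step ends at $\mu$, then either
$b'=1$, or else $\mu$ is unbalanced and has smallest part $b'-1$. This has two consequences.

First, $w_1\leqs b$. Indeed, if $b\geqs2$ then $\gamma$ has smallest part $b-1$, and if $b=1$
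then $\gamma$ is balanced.
Secondly, $w_{j+1}\leqs w_j+1$ for each~$j$. This is clear within a step. A step of type
$(u',b')$ begins at a partition with smallest part $b'$, so the step before it has a type
$(u'',b'')$ with $b''\leqs b'+1\leqs u'$, as required.
Hence $w_j\leqs b+j-1$, and multiplying the ratios together gives~\eqref{eqBack}.

Now let $s=u-b-t$. Then $F_n(m)=\lambda^+!\cdot b/(b+s)$ and $m-d+1=m(\gamma)-(s+d-u)$.
So, by~\eqref{eqBack},
\[
\frac{d\cdot F_{n-1}(m-d+1)}{F_n(m)}
\;\leqs\;\frac du\cdot\frac{b+s}{b+s+d-u}
\;=\;\frac{d(u-t)}{u(d-t)} .
\]
Since $t\geqs1$, this is equal to $1$ if $d=u$ and is less than $1$ if $d>u$.
\end{proof}

\subsection{The maximum}

The two parts of Proposition~\ref{propF} correspond to two kinds of semiorder. If every span is
small, then Proposition~\ref{propSpan} applies. If some span is large, then we can afford to
delete that element.

\begin{thm}\label{thmMain}
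For all $n\geqs1$ and $0\leqs m\leqs\binom n2$, we have $M(n,m)\leqs F_n(m)$.

If $\lambda$ is a tapered partition of $n$, then $M(n,m(\lambda))=\lambda!$, and the posets
attaining this maximum are precisely the weak orders whose level sizes are the parts of
$\lambda$, in some order.
\end{thm}
\begin{proof}
We prove both statements together by induction on $n$. If $m=0$, then the only poset is a chain
and both are clear. This includes the case $n=1$. Otherwise, there is a unique step
$\lambda\to\lambda^+$, of type $(u,b)$ say, for which $m=m(\lambda)+t$ with $1\leqs t\leqs u-b$.
Let $P$ attain $M(n,m)$. By Proposition~\ref{propFT}, it is a semiorder.

If every span in $P$ is at most $u-1$, then Propositions~\ref{propSpan} and~\ref{propF}(a) give
\begin{equation}\label{eqSmall}
e(P)\;\leqs\;G(n,u-1)\;<\;F_n(m).
\end{equation}
Otherwise, some element $x$ has span $d\geqs u$. The poset $P-x$ has $m-d+1$ incomparable
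pairs, so Proposition~\ref{propInsert}, the inductive hypothesis and Proposition~\ref{propF}(b)
give
\begin{equation}\label{eqLarge}
e(P)\;\leqs\;d\cdot e(P-x)\;\leqs\;d\cdot F_{n-1}(m-d+1)\;\leqs\;F_n(m).
\end{equation}
This proves the upper bound.

Now suppose that $m=m(\lambda^+)$. Any weak order with level sizes $\lambda^+$ attains the
bound, so $e(P)=F_n(m)$. Hence~\eqref{eqSmall} does not apply, and equality holds
throughout~\eqref{eqLarge}. In particular, $d=u$.
Let $\gamma$ be as in the proof of Proposition~\ref{propF}. Then $P-x$ has $m(\gamma)$
incomparable pairs and $\gamma!$ linear extensions, so by induction it is a weak order with
level sizes~$\gamma$.

By the equality case of Proposition~\ref{propInsert}, the $u-1$ elements incomparable with $x$
lie above all of $D(x)$ and below all of $U(x)$. So they form a union of levels of $P-x$.
Each level has size $u$ or $u-1$, except for at most one of size $b-1<u-1$.
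Therefore these elements form a single level, of size $u-1$, with $D(x)$ consisting of the
levels below it and $U(x)$ of those above. Thus $P$ is a weak order with level
sizes~$\lambda^+$.
\end{proof}

For the remaining values of $m$, a small change to the weak order at one end or the other of a
step comes close to the bound.

\begin{prop}\label{propClose}
Suppose $m(\lambda)\leqs m\leqs m(\lambda^+)$, where $\lambda\to\lambda^+$ has type $(u,b)$.
Then
\[
1\;\leqs\;\frac{F_n(m)}{M(n,m)}\;\leqs\;\min\Big(b,\,\frac ub\Big)\;\leqs\;\sqrt n .
\]
In particular, $M(n,m)=F_n(m)$ throughout every step with $b=1$.
\end{prop}
\begin{proof}
Removing a covering relation from a poset leaves a poset with one more incomparable pair, and
destroys no linear extension. So $M(n,m)$ increases with $m$, and
$M(n,m)\geqs\lambda!\geqs F_n(m)\cdot b/u$.

For the other bound, let $s=m(\lambda^+)-m$, so that $s\leqs u-1$. Take a weak order with level
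sizes $\lambda^+$, and in a level of size $u$ place one element below $s$ of the others.
The result has $m$ incomparable pairs and $\lambda^+!/(s+1)$ linear extensions.
Since $F_n(m)=\lambda^+!\cdot b/(b+s)$, we have
\[
\frac{F_n(m)}{M(n,m)}\;\leqs\;\frac{b(s+1)}{b+s}\;\leqs\;b .
\]
Finally, $\min(b,u/b)\leqs\sqrt u\leqs\sqrt n$.
\end{proof}

The last step has type $(n,1)$, and gives $M=n!/(k+1)$ when there are $k\leqs n-1$ comparable
pairs, a case covered in~\cite{FT}. At the other extreme, a step with $u\leqs3$ has either
$b=1$ or $u-b=1$, so $M(n,m)=F_n(m)$ for every $m\leqs n-1$. In between we have, for example,
\[
M\Big(n,\,\tbinom n2-b(n-b)\Big)\;=\;b!\,(n-b)!
\qquad\text{for } 1\leqs b\leqs n/2 .
\]

\section{Growth rates}\label{sectGrowth}

In this section, the proportion of comparable pairs is fixed. We first read off the growth rate
of the maximum from Section~\ref{sectMax}, and then show that the same function governs the
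minimum.

For $0<\xi\leqs1$, consider the probability vector $(\xi,\ldots,\xi,\zeta)$ with
$\lfloor1/\xi\rfloor$ entries equal to $\xi$. The sum of the squares of its entries is a
continuous, strictly increasing function of $\xi$ that maps $(0,1]$ onto itself.
For $0<q<1$, let $H(q)$ be the entropy of the vector for which this sum is~$q$. Explicitly,
\[
H(q)\;=\;-\,r\xi\log\xi\:-\:(1-r\xi)\log(1-r\xi),
\]
where $0\log0=0$ and
\[
r=\lfloor1/q\rfloor,
\qquad\qquad
\xi\;=\;\frac1{r+1}\left(1+\sqrt{\frac{(r+1)q-1}r}\,\right).
\]

\begin{prop}\label{propMaxRate}
If $0<q<1$ and $m\sim q\binom n2$, then both $F_n(m)$ and $M(n,m)$ have the form
\[
n!\,\exp\!\big({-}H(q)\,n+o(n)\big).
\]
\end{prop}
\begin{proof}
Choose a step $\lambda\to\lambda^+$ with $m(\lambda)\leqs m\leqs m(\lambda^+)$. Both quantities
lie between $\lambda!$ and $n\cdot\lambda!$, and $m-m(\lambda)\leqs n$.
Hence $\sum_i(\lambda_i/n)^2\to q$. It follows that $\lambda_1/n\geqs q-o(1)$, so $\lambda$ has
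a bounded number of parts. Since $\lambda$ is tapered, any limit point of $\lambda/n$ has the
form $(\xi,\ldots,\xi,\zeta)$ with $0\leqs\zeta\leqs\xi$, and the sum of its squares is~$q$.
Its entropy is therefore $H(q)$, and the result follows from Stirling's formula.
\end{proof}

\subsection{Posets with the fewest linear extensions}

We now exchange the roles of comparable and incomparable pairs. A disjoint union of chains with
lengths $\lambda_i$ has $m(\lambda)$ comparable pairs and $n!/\lambda!$ linear extensions.

A poset $P$ has dimension at most two if and only if it has a \emph{conjugate}: a poset $Q$ on
the same set in which two distinct elements are comparable exactly when they are incomparable
in~$P$. Sidorenko~\cite{Sid} proved that $e(P)\,e(Q)\geqs n!$ for any such pair on $n$
elements. Applying Theorem~\ref{thmMain} to $Q$ gives the following.

\begin{prop}\label{propDimTwo}
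If $P$ has dimension at most two, $n$ elements and $k$ comparable pairs, then
$e(P)\geqs n!/F_n(k)$. When $k=m(\lambda)$ for a tapered partition $\lambda$, this is attained
by a disjoint union of chains with lengths $\lambda_i$.
\end{prop}

A general poset has no conjugate. In its place, we use an inequality that comes from the work
of Edelman, Hibi and Stanley~\cite{EHS} (see also~\cite{Sid}): for every antichain $A$ of $P$,
\begin{equation}\label{eqEHS}
\sum_{x\in A}e(P-x)\;\leqs\;e(P).
\end{equation}
Call a vector $p$ of positive reals indexed by $P$ \emph{admissible} if
$p(A):=\sum_{x\in A}p_x\leqs1$ for every antichain~$A$. If $P$ has $n$ elements, let
\[
R(P)\;=\;\max\Big\{\sum_{x\in P}\log(np_x)\::\:p\text{ is admissible}\Big\}.
\]
Up to normalisation, this is the graph entropy used by Kahn and Kim~\cite{KK} in their study of
sorting. It can be bounded by the same induction as in Theorem~\ref{thmMain}.

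\begin{prop}\label{propR}
If $P$ has $n$ elements and $k$ comparable pairs, then $R(P)\leqs n+\log F_n(k)$.
\end{prop}
\begin{proof}
If $k=0$, then $P$ is an antichain and $R(P)=0$. So suppose that $k=m(\lambda)+t$, where
$\lambda\to\lambda^+$ has type $(u,b)$ and $1\leqs t\leqs u-b$. We use induction on~$n$.

Let $p$ attain the maximum defining $R(P)$. By the Karush--Kuhn--Tucker conditions, there are
multipliers $\mu_A\geqs0$, supported on antichains with $p(A)=1$, such that
\[
\frac1{p_x}\;=\;\sum_{A\ni x}\mu_A \qquad\text{for each } x\in P .
\]
Multiplying by $p_x$ and summing over any $S\subseteq P$ gives
\begin{equation}\label{eqKKT}
|S|\;=\;\sum_A\mu_A\,p(A\cap S).
\end{equation}
In particular, $\sum_A\mu_A=n$.

Let $S_x$ consist of $x$ and the elements comparable with it, and let $c(x)=|S_x|$.
If $A$ is an antichain, then so is $(A\setminus S_x)\cup\{x\}$. Hence
$p(A\cap S_x)\geqs p_x$ whenever $p(A)=1$, and~\eqref{eqKKT} gives
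\begin{equation}\label{eqPx}
np_x\;\leqs\;c(x).
\end{equation}

Suppose first that $c(x)\geqs u$ for some $x$. The restriction of $p$ is admissible for $P-x$,
which has $k-c(x)+1$ comparable pairs. So, by~\eqref{eqPx},
\[
R(P)\;\leqs\;R(P-x)+\log(np_x)+(n-1)\log\frac n{n-1}\;\leqs\;R(P-x)+\log c(x)+1 .
\]
The result then follows from the inductive hypothesis and Proposition~\ref{propF}(b).

Otherwise, let $y=u-1$ and $g_x=np_x$. By~\eqref{eqPx}, each $g_x$ is at most $y$. We have
\[
R(P)\;=\;\sum_x p_x\log g_x\sum_{A\ni x}\mu_A\;=\;\sum_A\frac{\mu_A}n\sum_{x\in A}g_x\log g_x .
\]
Write $n=ay+z$ with $0\leqs z<y$. If $\mu_A>0$, then the numbers $g_x$ for $x\in A$ sum to $n$,
so they are majorised by $(y,\ldots,y,z)$. Since $g\log g$ is convex, and
$j\log j\leqs j+\log j!$ for every integer $j\geqs0$,
\[
R(P)\;\leqs\;ay\log y+z\log z\;\leqs\;n+\log G(n,y).
\]
Proposition~\ref{propF}(a) completes the proof.
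\end{proof}

To pass from $R(P)$ to $e(P)$, we delete the elements in a random order. Averaging of this kind
is familiar from Schrijver's proof~\cite{Sch} of Br\`egman's theorem on permanents.

\begin{thm}\label{thmMin}
If $0<q<1$ and $k\sim q\binom n2$, then the least number of linear extensions of a poset with
$n$ elements and $k$ comparable pairs is $\exp\!\big(H(q)\,n+o(n)\big)$.
\end{thm}
\begin{proof}
For the upper bound, choose a step with $m(\lambda)\leqs k\leqs m(\lambda^+)$, and take a
disjoint union of chains with lengths $\lambda_i$. Add relations one at a time until there are
$k$ comparable pairs. This is possible: fix a linear extension, and at each stage relate, in the
order listed, two incomparable elements that are as far apart in it as possible. This preserves
transitivity. The resulting poset has at most $n!/\lambda!\leqs n\cdot n!/F_n(k)$ linear
extensions, and Proposition~\ref{propMaxRate} applies.

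For the lower bound, let $P$ be any poset with $n$ elements and $k$ comparable pairs.
For each $N\leqs n$, let $Q_N$ be the subposet on a uniformly random set of $N$ elements, and
let $k_N$ be its number of comparable pairs. Deleting a uniformly random element of $Q_N$ gives
a poset distributed as $Q_{N-1}$, so
\begin{equation}\label{eqTelescope}
\log e(P)\;=\;\sum_{N=1}^n\mathbb E\,X_N,
\qquad\text{where}\qquad
X_N\;=\;\frac1N\sum_{x\in Q_N}\log\frac{e(Q_N)}{e(Q_N-x)} .
\end{equation}
By~\eqref{eqEHS}, the vector with entries $e(Q_N-x)/e(Q_N)$ is admissible for $Q_N$.
Hence $X_N\geqs0$, and Proposition~\ref{propR} gives
\[
X_N\;\geqs\;\log N-\frac{R(Q_N)}N\;\geqs\;\log N-1-\frac{\log F_N(k_N)}N
\;=\;\frac1N\log\frac{N!}{F_N(k_N)}\:-\:O\Big(\frac{\log N}N\Big).
\]

The proportion $k_N/\binom N2$ has mean $k/\binom n2$ and variance $O(1/N)$. So it converges in
probability to $q$ as $n\to\infty$, uniformly in $P$ and in $N\geqs\sqrt n$.
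By Proposition~\ref{propMaxRate}, the right side above then converges in probability to $H(q)$,
with the same uniformity. Since $X_N$ is nonnegative, $\mathbb E\,X_N\geqs H(q)-o(1)$ for
$N\geqs\sqrt n$, and the result follows from~\eqref{eqTelescope}.
\end{proof}

\section{Discussion}\label{sectDiscussion}

Together, Proposition~\ref{propMaxRate} and Theorem~\ref{thmMin} show that if a proportion
$\delta$ of the pairs in $P$ are comparable, where $0<\delta<1$, then
\[
\exp\!\big(H(\delta)\,n+o(n)\big)\;\leqs\;e(P)\;\leqs\;n!\,\exp\!\big({-}H(1-\delta)\,n+o(n)\big),
\]
and that neither rate can be improved. For example, when half of the pairs are comparable,
the extremes are $2^{n+o(n)}$ and $n!\,2^{-n+o(n)}$.

The function $H$ is known from information theory, where Harremo\"es and Tops\o e~\cite{HT}
identified it as the least entropy of a probability vector whose squares sum to~$q$.
Vectors of the same shape give the fewest triangles in a graph of given edge density, as
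conjectured by Lov\'asz and Simonovits~\cite{LS} and proved by Razborov~\cite{Raz}.
Our division into cases, according to whether some element has large span, is modelled on the
vertex deletion arguments used for that problem.

We have $H(q)\geqs\log(1/q)$, with equality only when $1/q$ is an integer. The weaker rate
$\log(1/q)$ for the maximum can be obtained from Br\`egman's theorem, which gives
$e(P)\leqs\prod_x(d(x)!)^{1/d(x)}$. That bound does not detect the cost of a level that is
smaller than the others. This cost is the term $z!$ in Proposition~\ref{propSpan}.

Our results also apply to permutations. The permutations below $\sigma\in S_n$ in the weak
Bruhat order are the linear extensions of a poset of dimension at most two whose incomparable
pairs are the inversions of $\sigma$; see~\cite{BW}. So, if $\sigma$ has $m$ inversions, then
their number lies between $n!/F_n\big(\binom n2-m\big)$ and $F_n(m)$.

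Theorem~\ref{thmMin} suggests that the restriction on dimension in Proposition~\ref{propDimTwo}
is unnecessary.

\begin{conj}\label{conjMin}
Every poset with $n$ elements and $k$ comparable pairs has at least $n!/F_n(k)$ linear
extensions.
\end{conj}

We have not found the exact value of $M(n,m)$ for every $m$. What is left of Fishburn and
Trotter's problem concerns the interiors of the steps with $b\geqs2$, where
Proposition~\ref{propClose} leaves a factor of at most $\min(b,u/b)$. For $n=7$, these are the
four cases $m=10,12,13,14$. We end with two questions about this range.
\begin{itemize}\itemsep0pt
\item Is the better of the two constructions in Proposition~\ref{propClose} always within an
absolute constant factor of $M(n,m)$?
\item Is there a constant $C$ such that, for all $n$ and $m$, some poset attaining $M(n,m)$
becomes a weak order when at most $C$ elements are deleted?
\end{itemize}

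\end{document}
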